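\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\intercal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}

\title{Optimally Testing Positive Semidefiniteness\\ of Bounded Entry Matrices}
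\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one random principal submatrix of order $O(1/\eps)$ suffices to test whether a symmetric matrix $A\in[-1,1]^{n\times n}$ is positive semidefinite (psd) or at squared Frobenius distance at least $\eps n^2$ from the psd cone. The resulting $O(1/\eps^2)$-query tester improves on the $\tilde O(1/\eps^4)$ bound of Bakshi, Chepurko and Jayaram~\cite{BCJ20} and closes the polynomial gap they left open. The proof builds on the eigenvector lift of Menand and Waingarten~\cite{MW26}: lifting all eigenvectors of a psd sample produces a psd matrix close to $A$.

More generally, for distance $\gamma n$ in the Schatten $p$-norm, $2\le p\le\infty$, we give a tester making $O(\gamma^{-2p/(p-1)}+\gamma^{-2}\log(1/\gamma))$ queries. We prove that this is optimal up to a constant factor among non-adaptive one-sided testers, and up to poly-logarithmic factors among all testers, including adaptive ones with two-sided error.

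As applications, we obtain a local reconstruction algorithm for the psd cone and a dimension-free tester for Euclidean distance matrices.
\end{abstract}

\newpage
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Positive semidefiniteness is the structural assumption behind kernel methods, covariance models and Euclidean distance geometry. It is also what makes several sublinear-time matrix algorithms possible (e.g.,~\cite{MW17,BCW20}). Verifying the assumption exactly requires reading the whole matrix, which defeats the purpose of those algorithms. Bakshi, Chepurko and Jayaram~\cite{BCJ20} initiated its study as a property testing problem.

The setting is the \emph{bounded-entry model}~\cite{BLWZ19}: the input is a symmetric $n\times n$ matrix $A$ with entries in $[-1,1]$, and a query reveals one entry. A tester should accept if $A\succeq0$. It should reject if $A$ is \emph{$\eps$-far} from psd, meaning that $\|A-B\|_F^2\ge\eps n^2$ for every $B\succeq0$. The main algorithm of~\cite{BCJ20} makes $\tilde O(1/\eps^4)$ queries. The same paper proves a lower bound of $\tilde\Omega(1/\eps^2)$ for non-adaptive testers, and poses the problem of closing the gap. To our knowledge, neither bound has been improved since.
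\begin{quote}
How many entries must be read to distinguish a psd matrix from one that is $\eps$-far from psd?
\end{quote}
The recent progress on eigenvalue estimation~\cite{BDDMR24,SW25,MWW26} does not answer this question, because the distance may be spread over many tiny eigenvalues. For example, a random sign matrix is $\Omega(1)$-far from psd, yet all of its eigenvalues are $O(\sqrt n)$ in magnitude.

Our starting point is instead a recent algorithm for eigen\emph{vectors}. Menand and Waingarten~\cite{MW26}, and independently Bhattacharjee, Musco and Rutkowski~\cite{BMR26}, take an eigenvector of a sampled principal submatrix and \emph{lift} it to $\R^n$ by multiplying it with the sampled columns of $A$. The lift turns a solution for the sample into a solution for the input. We apply it to an entire spectral decomposition. If the sample is psd, its lifted eigenvectors assemble into an $n\times n$ psd matrix, and we show that this matrix is close to $A$ unless a slightly larger sample is likely to expose a negative eigenvalue.

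\subsection{Our Contributions}

Our main result is that the simplest possible tester needs only $O(1/\eps)$ indices.

\begin{theorem}[Main Upper Bound, see Theorem~\ref{thm:frob}]\label{thm:intro-frob}
Let $A\in[-1,1]^{n\times n}$ be symmetric and $\eps$-far from psd. The principal submatrix on $k$ independent uniform indices is psd with probability at most $2e^{-\eps k/16}$. Hence there is a non-adaptive one-sided tester making $O(1/\eps^2)$ queries.
\end{theorem}

The work~\cite{BCJ20} also considers distance $\gamma n$ in the spectral norm, where it shows that $\tilde\Theta(1/\gamma^2)$ queries are necessary and sufficient. The two problems are the endpoints of one scale. For $p\in[2,\infty]$, let $\|\cdot\|_{S_p}$ be the Schatten $p$-norm, and write
\[
\dist_p(A)=\frac1n\min_{B\succeq0}\|A-B\|_{S_p},\qquad p'=\frac{p}{p-1}\in[1,2].
\]
A \emph{$(p,\gamma)$-tester} accepts bounded-entry psd matrices, and rejects bounded-entry matrices with $\dist_p(A)\ge\gamma$, each with probability at least $2/3$. Theorem~\ref{thm:intro-frob} is the case $p=2$, $\eps=\gamma^2$.

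\begin{theorem}[Schatten Norms, see Theorem~\ref{thm:schatten}]\label{thm:intro-schatten}
For all $p\in[2,\infty]$ and $\gamma\in(0,1/2)$, there is a non-adaptive one-sided $(p,\gamma)$-tester making $O(\gamma^{-2p'}+\gamma^{-2}\log(1/\gamma))$ queries.
\end{theorem}

\begin{theorem}[Lower Bounds]\label{thm:lb}
Let $p\in[2,\infty]$, and let $\gamma$ be smaller than an absolute constant.
\begin{enumerate}
\item If $n\ge\gamma^{-p'}$, every $(p,\gamma)$-tester, possibly adaptive and with two-sided error, makes at least $\gamma^{-2p'}/\polylog(1/\gamma)$ queries.
\item If $n$ is large enough in terms of $\gamma$, every non-adaptive one-sided $(p,\gamma)$-tester makes $\Omega(\gamma^{-2p'}+\gamma^{-2}\log(1/\gamma))$ queries.
\end{enumerate}
\end{theorem}

All hidden constants are independent of $p$. Thus the answer to the question above is $\tilde\Theta(1/\eps^2)$, and neither adaptivity nor two-sided error saves more than a poly-logarithmic factor. We do not determine that factor. For non-adaptive one-sided testers, the complexity is $\Theta(1/\eps^2)$ in the Frobenius case and $\Theta(\log(1/\gamma)/\gamma^2)$ in the spectral case.

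\subsection{Applications to Local Reconstruction and Euclidean Distances}

The proof of Theorem~\ref{thm:intro-frob} constructs the nearby psd matrix, and each row of its factorization depends on few entries of $A$. This gives a local computation algorithm with no promise on the input beyond bounded entries.

\begin{corollary}\label{cor:lca}
There is a randomized algorithm which makes $O(1/\eps^2)$ queries to a symmetric $A\in[-1,1]^{n\times n}$ and then does one of the following.
\begin{itemize}
\item It outputs a principal submatrix of $A$ which is not psd.
\item It provides access to vectors $v_1,\dots,v_n\in\R^{O(1/\eps)}$, using $O(1/\eps)$ queries per vector.
\end{itemize}
The probability that it provides vectors with $\sum_{a,b}(A_{ab}-\langle v_a,v_b\rangle)^2>\eps n^2$ is at most $0.01$.
\end{corollary}

Parnas and Ron~\cite{PR03} test embeddability into Euclidean space of a given dimension, with farness measured by the number of modified entries. Their sample size grows with the dimension. Under squared error, no bound on the dimension is needed.

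\begin{corollary}\label{cor:edm}
Let $D\in[0,1]^{n\times n}$ be symmetric with zero diagonal. Suppose $\sum_{a,b}(D_{ab}-\|v_a-v_b\|_2^2)^2\ge\eps n^2$ for all points $v_1,\dots,v_n$ in any Euclidean space. Then the restriction of $D$ to the index $1$ and $k$ independent uniform indices is a matrix of squared Euclidean distances with probability at most $2e^{-\eps k/64}$.
\end{corollary}

\paragraph{Additional Related Work.} The matrix assembled from the lifts is a regularized Nystr\"om approximation~\cite{WS01,DM05,AM15}. The analyses in those works assume that $A$ is psd, which is the property we need to verify. Needell, Swartworth and Woodruff~\cite{NSW22} test positive semidefiniteness with matrix-vector and vector-matrix-vector queries. Adaptive lower bounds were recently proved for eigenvalue estimation under row-norm sampling~\cite{MWW26} and for dense max-cut~\cite{He26}. We credit the standard techniques used in our proofs where they appear.

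\subsection{Technical Overview}

\subsubsection{Upper Bound}

\paragraph{The Lift.} Let $S$ be a sample of $t$ indices whose principal submatrix $A_S$ is psd, with orthonormal eigenvectors $y_i$ and eigenvalues $\mu_i\ge0$. Up to scaling, the lift of $y_i$ in~\cite{MW26} is $x_i=A_{[n],S}\,y_i$. Our candidate for a nearby psd matrix is
\begin{equation}\label{eq:lift}
\hat A^S=\sum_{i=1}^t\frac{x_ix_i^\T}{1+\mu_i}=A_{[n],S}\,(A_S+I)^{-1}A_{S,[n]}.
\end{equation}

\paragraph{Analyzing the Lift.} The analysis in~\cite{MW26} uses subspace embeddings for the large eigenspaces of $A$. Our input may have no large eigenvalues, so we use a different property of the sample. To estimate the error at a random entry $(a,b)$, append $a$ and $b$ to $S$, and call the result $U$. If $A_U$ is still psd, then $A_{ab}-\hat A^S_{ab}$ is an entry of a Schur complement. Up to a bounded factor, it equals an off-diagonal entry of $(A_U+I)^{-1}$. This inverse has spectral norm at most $1$, and $(a,b)$ occupies a uniformly random position in it. So the mean squared error is $O(1/t)$. The remaining case is that $A_S$ is psd and $A_U$ is not. A growing sample stops being psd only once, so this case has probability $O(1/t)$ for a typical $t$.

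\paragraph{Rows Which Fail Early.} For $p>2$, we cannot afford to discard the $O(1/t)$ fraction of rows which are incompatible with the sample. We lift each such row from a shorter prefix of the sample, with which it is still compatible. Cholesky factors are nested, so these partial lifts form one psd matrix. The extra error is controlled by the probabilities that small samples fail, and the tester bounds these by drawing many small samples.

\subsubsection{Lower Bound}

As in~\cite{BCJ20}, we exploit the fact that the extreme eigenvalue of a cycle depends on a global feature of the cycle. In our case this is the product of its edge signs. An adaptive algorithm can walk around a sparse cycle, so we replace each vertex by a hidden dense vector and bury each edge in Gaussian noise. We call such a hidden cycle a \emph{strand}.

Conditioned on the answers to the queries, the hidden vectors of a strand follow an Ising model. We show that its interaction matrix has small spectral norm, however the queries are chosen. Correlations then decay exponentially along the cycle, and the sign of one strand can be guessed only with polynomially small advantage. A hybrid argument lets us superimpose a nearly linear number of strands, which creates the many negative eigenvalues that we need.

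\section{Preliminaries}

\subsection{Testers and Samples}

A tester is \emph{one-sided} if it accepts every bounded-entry psd matrix with probability $1$. It is \emph{non-adaptive} if it chooses all queries before seeing any answer. We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\lesssim$ for inequality up to an absolute constant. The quantity $n\cdot\dist_p(A)$ is the $\ell_p$-norm of the negative eigenvalues of $A$; this follows from Weyl's monotonicity theorem, since $A-B\preceq A$ for $B\succeq0$.

For a sequence $S=(i_1,\dots,i_t)\in[n]^t$, with repetitions allowed, let $A_S=(A_{i_ui_v})_{u,v\le t}$ and $A_{S,a}=(A_{i_ua})_{u\le t}$. We write $(S,a,b)$ for concatenation.

\begin{definition}
A sequence $S$ \emph{passes} if $A_S\succeq0$, and \emph{fails} otherwise. Let $P_t$ be the probability that a uniform $\bS\sim[n]^t$ passes, and let $\delta_t=1-P_t$. A matrix $B$ is \emph{dominated} if $B\succeq0$ and $B_{aa}\le\max\{A_{aa},0\}$ for every $a$.
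\end{definition}

Passing is preserved under reordering and under taking subsequences, so $P_t$ is non-increasing. A dominated matrix has entries in $[-1,1]$.

\subsection{Random Matrices}

The next two facts are needed only for the lower bounds.

\begin{fact}[{\cite[Theorem 4.6.1]{V18}}]\label{fact:sv}
Let $X$ be an $N_1\times N_2$ matrix, $N_1\ge N_2$, whose entries are independent standard Gaussians or independent uniform signs. With probability at least $1-2e^{-z^2}$, all its singular values lie in $\sqrt{N_1}\pm O(\sqrt{N_2}+z)$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.3]{T11}, for Gaussian increments}]\label{fact:mart}
Let $\xi_1,\dots,\xi_q$ be independent standard Gaussians, and let $B_t$ be a symmetric $N\times N$ matrix determined by $\xi_1,\dots,\xi_{t-1}$. For all $z,v>0$,
\[
\Pr\Big[\big\|\textstyle\sum_t\xi_tB_t\big\|_2\ge z\ \text{ and }\ \big\|\sum_tB_t^2\big\|_2\le v\Big]\le2Ne^{-z^2/(2v)}.
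\]
\end{fact}

\section{Testers for Positive Semidefiniteness}

Figure~\ref{fig:testers} describes both testers. They are non-adaptive, and they reject only when they hold a principal submatrix which is not psd. The second one splits its budget among sample sizes, as in Levin's work investment strategy (see~\cite{G17}) and the spectral tester of~\cite{BCJ20}. Below, $c\in(0,1)$ is a small absolute constant.

\begin{figure}[h]
\begin{framed}
\noindent\textbf{Single-Sample Tester} (parameter $\eps$).
\begin{enumerate}
\item Draw $\bS\sim[n]^k$ with $k=\lceil32/\eps\rceil$, and query $A_{\bS}$.
\item Accept if and only if $\bS$ passes.
\end{enumerate}
\textbf{Multi-Scale Tester} (parameters $p,\gamma$).
\begin{enumerate}
\item Let $s_j=2^j$, and let $J$ be the least integer with $s_J\ge(c\gamma)^{-p'}$.
\item For $j=0,\dots,J$, draw $1+\lceil2/(c\gamma s_j)^2\rceil$ independent uniform sequences of length $4s_j$, and query their principal submatrices.
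\item Accept if and only if all sequences pass.
\end{enumerate}
\end{framed}
\caption{The Two Testers}\label{fig:testers}
\end{figure}

\begin{theorem}\label{thm:frob}
Let $A\in[-1,1]^{n\times n}$ be symmetric and let $\eps\in(0,1]$. If $\|A-B\|_F^2\ge\eps n^2$ for every dominated $B$, then $P_k\le2e^{-\eps k/16}$ for all $k$. In particular, the single-sample tester rejects with probability at least $2/3$.
\end{theorem}

\begin{theorem}\label{thm:schatten}
For $p\in[2,\infty]$ and $\gamma\in(0,1/2)$, the multi-scale tester makes $O(\gamma^{-2p'}+\gamma^{-2}\log(1/\gamma))$ queries. It rejects every symmetric $A\in[-1,1]^{n\times n}$ with $\dist_p(A)\ge\gamma$ with probability at least $2/3$.
\end{theorem}

\section{Analysis of the Testers}

\subsection{Theorems~\ref{thm:frob} and~\ref{thm:schatten} assuming Lemmas~\ref{lem:step} and~\ref{lem:decomp}}

Fix a symmetric $A\in[-1,1]^{n\times n}$. Each theorem rests on one lemma.

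\begin{lemma}\label{lem:step}
Let $t\ge0$. For each passing $S\in[n]^t$ there are vectors $v_1,\dots,v_n\in\R^t$, with $v_a$ determined by $A_{(S,a)}$, whose Gram matrix $B^S$ is dominated. These matrices satisfy
\[
\E_{\bS\sim[n]^t}\left[\ind\{\bS\text{ passes}\}\cdot\frac{\|A-B^{\bS}\|_F^2}{n^2}\right]\le\frac{4P_t}{t+1}+4(P_t-P_{t+2}).
\]
\end{lemma}

\begin{lemma}\label{lem:decomp}
Let $J\ge0$, $s_j=2^j$, and $\eta=\big(\sum_{j=0}^J\delta_{4s_j}/s_j^2\big)^{1/2}$. If $P_{4s_J}\ge1/2$, then $A=B+E+E'$, where $B$ is dominated and
\[
\|E\|_2\le\frac{12n}{s_J},\qquad\|E\|_F\le\frac{4n}{\sqrt{s_J}},\qquad\|E'\|_F\lesssim\eta n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
By hypothesis, the left-hand side in Lemma~\ref{lem:step} is at least $\eps P_t$. For $t\ge t_0:=\lceil8/\eps\rceil-1$, we have $4/(t+1)\le\eps/2$, so rearranging gives $P_{t+2}\le(1-\eps/8)P_t$. Since $t_0<8/\eps$, every $k\ge t_0$ satisfies
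\[
P_k\le\exp\left(-\frac{\eps}{8}\left\lfloor\frac{k-t_0}{2}\right\rfloor\right)\le\exp\left(\frac12+\frac{\eps}{16}-\frac{\eps k}{16}\right)\le2e^{-\eps k/16}.
\]
For $k<t_0$ the claimed bound exceeds $1$. Finally, $2e^{-2}<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
The number of queries is at most $\sum_{j\le J}16s_j^2\big(2+2/(c\gamma s_j)^2\big)\lesssim s_J^2+(J+1)/\gamma^2$, which is the claimed bound.

If $P_{4s_J}<1/2$, the tester accepts with probability below $1/4$, because it draws at least two sequences of that length. If $\eta>c\gamma$, it accepts with probability at most $\exp(-\sum_j2\delta_{4s_j}/(c\gamma s_j)^2)\le e^{-2}$. In the remaining case, Lemma~\ref{lem:decomp} and the inequality $\|E\|_{S_p}\le\|E\|_F^{2/p}\|E\|_2^{1-2/p}$ give
\[
\dist_p(A)\le\frac{\|E\|_{S_p}+\|E'\|_F}{n}\lesssim s_J^{-1/p'}+\eta\le2c\gamma.
\]
The implied constant here does not depend on $c$. So for $c$ small enough, this case does not occur when $\dist_p(A)\ge\gamma$.
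\end{proof}

\subsection{The Lift}

\begin{definition}[The Lift]\label{def:lift}
Let $S\in[n]^t$ pass, and let $A_S+I=L_SL_S^\T$ be the Cholesky factorization. For $a,b\in[n]$, define
\[
\phi_S(a)=L_S^{-1}A_{S,a}\in\R^t,\qquad R^S_{ab}=A_{ab}-\langle\phi_S(a),\phi_S(b)\rangle.
\]
For the empty sequence, $\phi_S(a)=0$. Thus $R^S=A-\hat A^S$ is the residual of~\eqref{eq:lift}, and it does not depend on the order of $S$.
\end{definition}

\begin{claim}\label{cl:basic}
If $S'$ is a prefix of $S$, then $\phi_{S'}(a)$ is a prefix of $\phi_S(a)$. If $(S,a)$ passes, then $\|\phi_S(a)\|_2^2\le A_{aa}$.
\end{claim}

\begin{proof}
The first statement holds because $L_{S'}$ is the leading block of the lower triangular matrix $L_S$. For the second, add $I$ to the block $A_S$ of $A_{(S,a)}$. The result is psd, so its Schur complement $A_{aa}-\|\phi_S(a)\|_2^2$ is non-negative.
\end{proof}

The next lemma is the core of the analysis. It says that in a psd matrix, the entry between two positions is, on average, well predicted by the lift from the other positions.

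\begin{lemma}\label{lem:lto}
Let $U=(i_1,\dots,i_{t+2})$ pass. For $u\ne v$, let $S(u,v)$ be $U$ with positions $u$ and $v$ deleted, and set $\Xi_{uv}=R^{S(u,v)}_{i_ui_v}$. Set $\Xi_{uu}=0$. Then every row of $\Xi$ has squared norm at most $4$, and $\|\Xi\|_2\le6$.
\end{lemma}

\begin{proof}
Let $G=(A_U+I)^{-1}$. Then $0\prec G\preceq I$, so $G^2\preceq G$, and for every $u$,
\begin{equation}\label{eq:ward}
\sum_{v\ne u}G_{uv}^2\le G_{uu}-G_{uu}^2\le\frac14.
\end{equation}
Fix $u\ne v$, and write $a=i_u$, $b=i_v$, $S=S(u,v)$. The block inversion formula gives
\[
\begin{pmatrix}G_{uu}&G_{uv}\\G_{uv}&G_{vv}\end{pmatrix}^{-1}=\begin{pmatrix}1+R^S_{aa}&R^S_{ab}\\R^S_{ab}&1+R^S_{bb}\end{pmatrix}.
\]
The right-hand side is positive definite with diagonal entries at most $2$, so its determinant is at most $4$. Hence $D_{uv}:=G_{uu}G_{vv}-G_{uv}^2\ge1/4$, and $\Xi_{uv}=-G_{uv}/D_{uv}$. The bound on the rows now follows from~\eqref{eq:ward}.

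For the spectral norm, note that $G_{uu}\ge1/(A_U+I)_{uu}\ge1/2$, and write
\[
-\Xi_{uv}=\frac{G_{uv}}{G_{uu}G_{vv}}+\frac{G_{uv}^3}{D_{uv}G_{uu}G_{vv}}\qquad(u\ne v).
\]
Let $\Delta$ be the diagonal part of $G$. The first terms form the matrix $\Delta^{-1}(G-\Delta)\Delta^{-1}$, whose norm is at most $4$. The second terms form a symmetric matrix whose absolute row sums are at most $16\sum_{v\ne u}|G_{uv}|^3\le2$, by~\eqref{eq:ward}. Its norm is therefore at most $2$.
\end{proof}

\begin{lemma}\label{lem:exch}
Let $(\bS,\ba,\bb)\sim[n]^{t+2}$. Let $\calF$ be an event, possibly depending on further independent randomness, on which $(\bS,\ba,\bb)$ passes.
\begin{enumerate}
\item If $\calF$ is invariant under permuting the entries of $(\bS,\bb)$, then $\E[\ind_{\calF}\,(R^{\bS}_{\ba\bb})^2]\le\frac{4}{t+1}\Pr[\calF]$.
\item If $\calF$ is invariant under permuting the entries of $(\bS,\ba,\bb)$, then every $x\in\R^n$ satisfies $\big|\E[\ind_{\calF}\,R^{\bS}_{\ba\bb}\,x_{\ba}x_{\bb}]\big|\le\frac{6}{t+1}\cdot\frac{\|x\|_2^2}{n}$.
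\end{enumerate}
\end{lemma}

\begin{proof}
On $\calF$, let $\Xi$ be the matrix of Lemma~\ref{lem:lto} for $\bU=(\bS,\ba,\bb)$, so that $R^{\bS}_{\ba\bb}=\Xi_{t+1,t+2}$. Averaging over the allowed permutations, the two expectations equal
\[
\frac{1}{t+1}\,\E\Big[\ind_{\calF}\sum_v\Xi_{t+1,v}^2\Big]\qquad\text{and}\qquad\frac{\E[\ind_{\calF}\,\langle x_{\bU},\Xi x_{\bU}\rangle]}{(t+2)(t+1)},
\]
where $x_{\bU}\in\R^{t+2}$ lists the coordinates of $x$ along $\bU$. Apply Lemma~\ref{lem:lto} and $\E\|x_{\bU}\|_2^2=(t+2)\|x\|_2^2/n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

Let $v_a=\phi_S(a)$ if $(S,a)$ passes, and $v_a=0$ otherwise. By Claim~\ref{cl:basic}, $B^S$ is dominated, so the entries of $A-B^S$ have magnitude at most $2$. The quantity to be bounded is $\E[\ind\{\bS\text{ passes}\}(A-B^{\bS})_{\ba\bb}^2]$, for independent uniform $\ba,\bb$.

When $(\bS,\ba,\bb)$ passes, the entry equals $R^{\bS}_{\ba\bb}$. By Lemma~\ref{lem:exch}, this event contributes at most $4P_{t+2}/(t+1)\le4P_t/(t+1)$. The event that $\bS$ passes and $(\bS,\ba,\bb)$ fails has probability $P_t-P_{t+2}$, and contributes at most four times that. \qed

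\subsection{Proof of Lemma~\ref{lem:decomp}}

We first show that two indices rarely conflict over a short sample while each is compatible with a longer one. The counting of critical elements is in the spirit of the sampling lemma of G\"artner and Welzl~\cite{GW01}.

\begin{claim}\label{cl:pairs}
Let $s\ge1$, $t\ge2s$ and $(\bT,\ba,\bb)\sim[n]^{t+2}$. Let $\bS$ be the prefix of $\bT$ of length $s$. The probability that $(\bT,\ba)$ and $(\bT,\bb)$ pass while $(\bS,\ba,\bb)$ fails is at most $\delta_{t+2}/s^2$.
\end{claim}

\begin{proof}
On this event, $\bU=(\bT,\ba,\bb)$ fails. Call a position of a failing sequence \emph{critical} if deleting it leaves a passing sequence. Every failing subsequence contains all critical positions. So on our event, the last two positions of $\bU$ are critical, and all other critical positions are among the first $s$.

Condition on $\bU$ failing and having exactly $\kappa\ge2$ critical positions. By symmetry they form a uniform $\kappa$-subset of $[t+2]$. The conditional probability of the event is thus at most
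\[
\frac{\binom{s}{\kappa-2}}{\binom{t+2}{\kappa}}=\frac{\kappa(\kappa-1)}{(t+2)(t+1)}\cdot\frac{\binom{s}{\kappa-2}}{\binom{t}{\kappa-2}}\le\frac{\kappa(\kappa-1)2^{2-\kappa}}{4s^2}\le\frac{1}{s^2}.\qedhere
\]
\end{proof}

\paragraph{Choosing Checkpoints.} The $s_j$ numbers $P_t-P_{t+2}$, for $t\in\{2s_j,2s_j+2,\dots,4s_j-2\}$, sum to at most $\delta_{4s_j}$. Fix $t_j$ in this set with
\[
h_j:=P_{t_j}-P_{t_j+2}\le\delta_{4s_j}/s_j.
\]
Then $2=t_0<t_1<\dots<t_J$, and
\begin{equation}\label{eq:h}
\sum_{j}h_j/s_j\le\eta^2,\qquad\sum_jh_j\le3\eta.
\end{equation}
For the second inequality we may assume $\eta>0$. The terms with $s_j\le1/\eta$ sum to at most $\eta$ by the first inequality. The others sum to at most $2\eta$, because $h_j\le1/s_j$.

\paragraph{Lifting Each Row from Its Own Prefix.} Draw $\bT\sim[n]^{t_J}$. Let $\bT_j$ and $\bS_j$ be its prefixes of lengths $t_j$ and $s_j$, and let $\bS_{-1}$ be empty. Suppose that $\bT$ passes. The \emph{level} $\ell(a)$ of $a\in[n]$ is the largest $j\le J$ for which $(\bT_j,a)$ passes, or $-1$ if there is none. Let $B^{\bT}$ be the Gram matrix of the vectors $\phi_{\bS_{\ell(a)}}(a)$, padded with zeros to a common length. By Claim~\ref{cl:basic}, $B^{\bT}$ is dominated, and
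\[
(A-B^{\bT})_{ab}=R^{\bS_j}_{ab}\in[-2,2],\qquad\text{where }j=\min\{\ell(a),\ell(b)\}.
\]

Call a pair $(a,b)$ \emph{regular} if $(\bT,a,b)$ passes; in that case $j=J$. For any other pair, let $j'=\min\{j+1,J\}$. Then $(\bT_{j'},a,b)$ fails: for $j<J$ by the definition of the level, and for $j=J$ because the pair is not regular. We divide the non-regular pairs into four types.
\begin{enumerate}
\item $j=-1$.
\item $j\ge0$, and $(\bS_j,a,b)$ fails.
\item $j\ge0$, $(\bS_j,a,b)$ passes, and at least one of $(\bT_{j'},a)$, $(\bT_{j'},b)$ passes.
\item $j\ge0$, $(\bS_j,a,b)$ passes, and both $(\bT_{j'},a)$ and $(\bT_{j'},b)$ fail.
\end{enumerate}
Write $A-B^{\bT}=M_0+M_1+\dots+M_4$, where $M_0$ keeps the entries at regular pairs and $M_i$ keeps those of type $i$. When $\bT$ fails, let $B^{\bT}$ and all $M_i$ be zero. Taking expectations,
\begin{equation}\label{eq:avg}
P_{t_J}\cdot A=\E[B^{\bT}]+\E[M_0]+\E[M_1+\dots+M_4].
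\end{equation}
Let $B$, $E$ and $E'$ be the three terms on the right, each divided by $P_{t_J}\ge1/2$. Then $B$ is an average of dominated matrices, so it is dominated.

\paragraph{Regular Pairs.} Let $\ba,\bb$ be independent uniform indices. Apply Lemma~\ref{lem:exch} to $(\bS_J,\ba,\bb)$, with $\calF$ the event that $(\bT,\ba,\bb)$ passes. Its first part gives $\|\E M_0\|_F^2\le\E\|M_0\|_F^2\le4n^2/s_J$. Its second part gives $|\langle x,\E[M_0]x\rangle|\le6n\|x\|_2^2/s_J$ for every $x$. Since $\E M_0$ is symmetric, both bounds on $E$ follow.

\paragraph{The Other Pairs.} We bound the four types in turn.
\begin{itemize}
\item If $(\ba,\bb)$ has type 1, then the sequence $(\bT_0,\ba,\bb)$, of length $4$, fails. So $\E\|M_1\|_F^2\le4\delta_4n^2\le4\eta^2n^2$.
\item If $(\ba,\bb)$ has type 2 with a given $j$, then $(\bT_j,\ba)$ and $(\bT_j,\bb)$ pass. By Claim~\ref{cl:pairs} and $t_j+2\le4s_j$, we get $\E\|M_2\|_F^2\le4n^2\sum_j\delta_{4s_j}/s_j^2=4\eta^2n^2$.
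\item For type 3, let $\calF_j$ be the event that $(\bS_j,\ba,\bb)$ and $(\bT_{j'},\bb)$ pass while $(\bT_{j'},\ba,\bb)$ fails. It is invariant under permuting the entries of $(\bS_j,\bb)$, and $\Pr[\calF_j]\le P_{t_{j'}+1}-P_{t_{j'}+2}\le h_{j'}$. A pair of type 3 satisfies $\calF_j$, possibly after swapping $\ba$ and $\bb$. By Lemma~\ref{lem:exch} and~\eqref{eq:h},
\[
\E\|M_3\|_F^2\le2n^2\sum_{j=0}^J\frac{4h_{j'}}{s_j}\le16n^2\sum_{j=0}^J\frac{h_{j'}}{s_{j'}}\le32\eta^2n^2.
\]
\item For type 4, let $V_j$ be the set of $a$ for which $(\bT_j,a)$ fails. The matrix $M_4$ is supported on $\bigcup_jV_j\times V_j$. So, by~\eqref{eq:h},
\[
\E\|M_4\|_F\le2\sum_j\E\big[\ind\{\bT_j\text{ passes}\}\,|V_j|\big]=2n\sum_j(P_{t_j}-P_{t_j+1})\le6\eta n.
\]
\end{itemize}
The triangle inequality and Jensen's inequality, applied to the last term of~\eqref{eq:avg}, give $\|E'\|_F\lesssim\eta n$. \qed

\section{Lower Bound}\label{sec:lb}

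This section proves the first part of Theorem~\ref{thm:lb}; the second is proved in Appendix~\ref{app:one-sided}. Let $d$ be a large integer, and set
\[
L=\lceil\log_2d\rceil,\quad K=3L,\quad\theta=L^{-10},\quad m=dL^{26},\quad r=\lfloor d/L^6\rfloor,\quad\beta=\sqrt{\theta/d}.
\]

\begin{definition}[The Hard Distributions]\label{def:hard}
We consider $Km\times Kd$ matrices. The rows form \emph{groups} $1,\dots,K$ of size $m$. The columns form \emph{layers} $0,\dots,K-1$ of size $d$. A row of group $h$ is supported on layers $h-1$ and $h\bmod K$.
\begin{itemize}
\item The \emph{noise} $W$ has independent standard Gaussian entries on this support.
\item To draw a \emph{strand} of sign $\sigma\in\{-1,1\}$, draw independent uniform $x_0,\dots,x_{K-1}\in\{-1,1\}^d$ and a standard Gaussian $g\in\R^{Km}$, and set $x_K=\sigma x_0$. Row $i$ of the strand, for $i$ in group $h$, equals $\beta g_i\cdot(x_{h-1},x_h)$ on its support.
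\item $Y_\sigma$ is the sum of $W$ and $r$ independent strands of sign $\sigma$.
\end{itemize}
With $\mu=2+4\theta-2\theta/K^2$, we define the following matrix of order $N=K(m+d)$:
\[
A_\sigma=I+\frac{1}{\sqrt{m\mu}}\begin{pmatrix}0&Y_\sigma\\Y_\sigma^\T&0\end{pmatrix}.
\]
\end{definition}

\subsection{Spectrum of the Hard Distributions}

\begin{lemma}\label{lem:spectrum}
With probability $1-o(1)$ as $d\to\infty$, the entries of $A_\sigma$ lie in $[-1,1]$ and the following holds. If $\sigma=-1$, then $A_\sigma\succeq0$. If $\sigma=1$, then $A_\sigma$ has $r$ eigenvalues which are at most $-\Omega(L^{-12})$.
\end{lemma}

\begin{proof}
Each entry of $Y_\sigma$ is a centered Gaussian of variance at most $1+\beta^2r\le2$, so a union bound gives the first assertion.

Let the columns of $X_h\in\{-1,1\}^{d\times r}$ be the vectors $x_h$ of the $r$ strands. Let $Q$ be block diagonal with blocks $X_0/\sqrt d,\dots,X_{K-1}/\sqrt d$. By Fact~\ref{fact:sv}, with probability $1-o(1)$ all singular values of $Q$ are $1\pm O(L^{-3})$. Condition on such a $Q$.

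The rows of group $h$ are now independent Gaussian vectors in $\R^{2d}$, with a common covariance matrix $\Sigma_h$ of norm at most $2$. Viewing each $\Sigma_h$ as a $Kd\times Kd$ matrix,
\[
\sum_h\Sigma_h=2I+\theta\,Q\big((2I+C_\sigma)\otimes I_r\big)Q^\T,
\]
where $C_\sigma$ is the adjacency matrix of the $K$-cycle with one edge given weight $\sigma$. By Fact~\ref{fact:sv}, with probability $1-o(1)$ the empirical covariance of every group is within $O(\sqrt{d/m})=O(\theta L^{-3})$ of $\Sigma_h$ in spectral norm. Each layer meets two groups, so $\|Y_\sigma^\T Y_\sigma/m-\sum_h\Sigma_h\|_2=O(\theta L^{-3})$ as well.

The matrix $2I+C_\sigma$ is psd. Its top eigenvalue is $4$ if $\sigma=1$, and $2+2\cos(\pi/K)\le4-4/K^2$ if $\sigma=-1$. Since $L^{-3}=o(K^{-2})$, all eigenvalues of $Y_{-1}^\T Y_{-1}/m$ are at most $\mu$, while $r$ eigenvalues of $Y_1^\T Y_1/m$ are at least $\mu+\theta/K^2$. Every eigenvalue $\lambda$ of $Y_\sigma^\T Y_\sigma/m$ gives two eigenvalues $1\pm\sqrt{\lambda/\mu}$ of $A_\sigma$, and the remaining eigenvalues of $A_\sigma$ equal $1$.
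\end{proof}

\subsection{Hiding the Sign of One Strand}

\begin{lemma}\label{lem:strand}
Let $Y$ be the sum of $W$ and one strand of sign $\sigma$. For large $d$, the acceptance probability of any algorithm making at most $d^2$ adaptive queries to $Y$ differs by at most $2d^{-2}$ between $\sigma=1$ and $\sigma=-1$.
\end{lemma}

We may assume that the algorithm is deterministic and makes exactly $d^2$ distinct queries, all in the support. We fix $x_0$ and prove the lemma conditionally on it. We also cut the cycle open: the entries of group $K$ in layer $0$ are moved to a new layer $K$. Then $x=(x_0,\dots,x_K)$ assigns a sign to each column, and $Y_{ij}=W_{ij}+\beta g_ix_j$ on the support.

The sequence of answers, called the \emph{transcript}, determines all queries. Let $q_i\le2d$ be the number of queries in row $i$. Let $\tilde Y$ and $\tilde W$ agree with $Y$ and $W$ on the queried entries and vanish elsewhere. Given $x$, the density of the transcript with respect to independent standard Gaussian answers is
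\[
\prod_i\E_{g_i}\exp\left(\beta g_i(\tilde Yx)_i-\frac{\beta^2g_i^2q_i}{2}\right)=\prod_i\frac{1}{\sqrt{1+\beta^2q_i}}\exp\left(\frac{\beta^2(\tilde Yx)_i^2}{2(1+\beta^2q_i)}\right).
\]
Let $\off(\cdot)$ set the diagonal of a matrix to zero, and define
\[
D=\diag\big((1+\beta^2q_i)^{-1/2}\big),\qquad\Gamma=\beta^2\off\big(\tilde Y^\T D^2\tilde Y\big).
\]
Since $x_j^2=1$, the density equals $\exp(\langle x,\Gamma x\rangle/2)$ times a function of the transcript alone. The likelihood ratio of the two signs is therefore $Z_1/Z_{-1}$, where
\[
Z_\sigma=\sum_{x_1,\dots,x_{K-1}}\exp\big(\langle x,\Gamma x\rangle/2\big),\qquad x_K=\sigma x_0.
\]
The matrix $\Gamma$ is block tridiagonal with respect to the layers.

\begin{claim}\label{cl:small}
For either sign, $\|\Gamma\|_2\le1/100$ with probability at least $1-d^{-2}$.
\end{claim}

\begin{claim}\label{cl:decay}
If $\|\Gamma\|_2\le1/100$, then $|\ln(Z_1/Z_{-1})|\le d\,2^{-K}\le d^{-2}$.
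\end{claim}

By the two claims, the laws of the transcript under the two signs have total variation distance at most $d^{-2}+(1-e^{-d^{-2}})\le2d^{-2}$. This proves Lemma~\ref{lem:strand}.

\begin{proof}[Proof of Claim~\ref{cl:small}]
Each of the constantly many exceptional events below has probability $O(d^{-3})$. Condition on $x$ and on $g$, which we may assume satisfies $\max_ig_i^2\lesssim L$. The noise values $\xi_1,\xi_2,\dots$ at the successive queries are independent standard Gaussians, and the position $(i_t,j_t)$ of query $t$ is determined by $\xi_1,\dots,\xi_{t-1}$. In particular, we may assume $\|\tilde W\|_F^2\le2d^2$.

\emph{Step 1: submatrices of the noise.} Let $W^{(l)}$ keep the noise at the first $l$ queries of each row, so that $\tilde W=W^{(2d)}$. Let $W^{(l)}_H$ be its restriction to a set $H$ of rows. For fixed $l$, $H$ and unit vectors $u,v$, we have $\langle u,W^{(l)}_Hv\rangle=\sum_tc_t\xi_t$, where $c_t$ is determined by the past and $\sum_tc_t^2\le1$. This sum exceeds $z$ with probability at most $e^{-z^2/2}$. Take a union bound over $l$, over the at most $(Km)^{|H|}$ sets of each size, and over $1/4$-nets containing at most $9^{|H|+(K+1)d}$ pairs $(u,v)$. We may then assume
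\begin{equation}\label{eq:sub}
\|W^{(l)}_H\|_2^2\lesssim L(d+|H|)\qquad\text{for all }l\text{ and }H.
\end{equation}
The sets $H_l=\{i:q_i\ge l\}$ satisfy $\sum_{l=1}^{2d}|H_l|=d^2$. Hence~\eqref{eq:sub} gives
\begin{equation}\label{eq:sum}
\sum_{l=1}^{2d}\max_{l'}\|W^{(l')}_{H_l}\|_2^2\lesssim Ld^2,\qquad\|\tilde W\|_2^2\lesssim L^2m.
\end{equation}

\emph{Step 2: the main term.} Let $w_t$ be the vector of noise values at the queries made in row $i_t$ before time $t$. It is orthogonal to $e_{j_t}$. We have $\off(\tilde W^\T\tilde W)=\sum_t\xi_tB_t$, where
\[
B_t=e_{j_t}w_t^\T+w_te_{j_t}^\T,\qquad B_t^2=\|w_t\|_2^2\,e_{j_t}e_{j_t}^\T+w_tw_t^\T.
\]
No entry is queried twice, so the diagonal matrix $\sum_t\|w_t\|_2^2e_{j_t}e_{j_t}^\T$ has entries at most $\|\tilde W\|_F^2\le2d^2$. Grouping the queries by their order within their row gives
\[
\sum_tw_tw_t^\T=\sum_{l=1}^{2d}\big(W^{(l-1)}_{H_l}\big)^\T W^{(l-1)}_{H_l},
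\]
which has norm $O(Ld^2)$ by~\eqref{eq:sum}. By Fact~\ref{fact:mart}, we may assume $\|\off(\tilde W^\T\tilde W)\|_2\lesssim Ld$.

\emph{Step 3: the correction.} Write $D\tilde Y=\tilde W+F$, with $F=(D-I)\tilde W+D(\tilde Y-\tilde W)$. We have $\|\tilde Y-\tilde W\|_F^2\lesssim\beta^2Ld^2=\theta Ld$. Also $(1-D_{ii})^2\le\beta^2q_i$, so by~\eqref{eq:sum},
\[
\|(D-I)\tilde W\|_2^2\le\beta^2\Big\|\sum_{l=1}^{2d}\tilde W_{H_l}^\T\tilde W_{H_l}\Big\|_2\lesssim\theta Ld.
\]
Thus $\|F\|_2^2\lesssim\theta Ld$. The map $\off$ at most doubles the spectral norm, so
\[
\|\Gamma\|_2\lesssim\frac{\theta}{d}\left(Ld+\|\tilde W\|_2\|F\|_2+\|F\|_2^2\right)\lesssim\theta L+(\theta L)^{3/2}\sqrt{m/d}\lesssim L^{-1/2}.
\]
This is below $1/100$ for large $d$.
\end{proof}

The next proof combines the Gaussian smoothing which Bauerschmidt and Bodineau~\cite{BB19} use for high-temperature spin systems with exponential weights in the style of Combes and Thomas~\cite{CT73}.

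\begin{proof}[Proof of Claim~\ref{cl:decay}]
Let $M$ be the restriction of $\Gamma+I/50$ to layers $1,\dots,K-1$, so that $0\prec M\preceq3I/100$. For a vector $f$ indexed by these layers, let
\[
\Phi(f)=\ln\sum_{z\in\{-1,1\}^{(K-1)d}}\exp\big(\langle z,Mz\rangle/2+\langle f,z\rangle\big).
\]
Let $u=\Gamma_{1,0}\,x_0$ and $v=\Gamma_{K-1,K}\,x_0$, where subscripts denote blocks. These are supported on layers $1$ and $K-1$ respectively, and each has norm at most $\sqrt d/100$. Up to a factor independent of $\sigma$, we have $Z_\sigma=e^{\Phi(u+\sigma v)}$. Since $\Phi(v)=\Phi(-v)$,
\begin{equation}\label{eq:ratio}
\ln\frac{Z_1}{Z_{-1}}=\int_{-1}^1\big\langle v,\nabla\Phi(u+\alpha v)-\nabla\Phi(\alpha v)\big\rangle\,d\alpha.
\end{equation}
Let $\Lambda$ be the diagonal matrix multiplying layer $h$ by $2^h$. We will show that, for all $f,f'$,
\begin{equation}\label{eq:lip}
\|\Lambda(\nabla\Phi(f)-\nabla\Phi(f'))\|_2\le2\rho,\qquad\text{where }\rho=\|\Lambda(f-f')\|_2.
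\end{equation}
This bounds~\eqref{eq:ratio} in magnitude by $4\|\Lambda^{-1}v\|_2\|\Lambda u\|_2\le d\,2^{-K}$, as required.

To prove~\eqref{eq:lip}, draw $z$ with probability proportional to its term in the sum defining $\Phi(f)$. Then draw $\psi$ from the Gaussian distribution with mean $Mz$ and covariance $M$. The joint density is proportional to $\exp(-\langle\psi,M^{-1}\psi\rangle/2+\langle\psi+f,z\rangle)$. Hence $\nabla\Phi(f)=\E z=\E\tanh(\psi+f)$, with $\tanh$ applied coordinatewise. Moreover, $\psi$ has density proportional to $e^{-\langle\psi,M^{-1}\psi\rangle/2}\prod_j\cosh(\psi_j+f_j)$. This law is stationary for the Langevin diffusion
\[
d\psi_t=\big(-\psi_t+M\tanh(\psi_t+f)\big)\,dt+\sqrt{2M}\,d\omega_t,
\]
where $\omega$ is a standard Brownian motion.

Run the diffusions for $f$ and $f'$ from their stationary laws, with the same $\omega$. Let
\[
\Delta_t=\Lambda(\psi_t-\psi'_t),\qquad\zeta_t=\Lambda\big(\tanh(\psi_t+f)-\tanh(\psi'_t+f')\big).
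\]
Then $\frac{d}{dt}\Delta_t=-\Delta_t+\Lambda M\Lambda^{-1}\zeta_t$, and $\|\zeta_t\|_2\le\|\Delta_t\|_2+\rho$ because $\tanh$ is $1$-Lipschitz. Each of the three block diagonals of $M$ has norm at most $\|M\|_2$, so $\|\Lambda M\Lambda^{-1}\|_2\le(\frac12+1+2)\|M\|_2\le\frac12$. Gr\"onwall's inequality now gives $\|\Delta_t\|_2\le\rho+e^{-t/2}\|\Delta_0\|_2$. For every $t$, the left-hand side of~\eqref{eq:lip} equals $\|\E\zeta_t\|_2$, which is at most $2\rho+e^{-t/2}\E\|\Delta_0\|_2$. Let $t\to\infty$.
\end{proof}

\subsection{Putting Everything Together: Proof of Theorem~\ref{thm:lb}, Part 1}

Let $d=\lfloor(\gamma\log^{43}(1/\gamma))^{-p'}\rfloor$. Then $L=O(\log(1/\gamma))$, and $N=O(dL^{27})$ is at most $\gamma^{-p'}\le n$. Form an $n\times n$ matrix $A$ by replacing each entry of $A_\sigma$ with a constant block of order $\lfloor n/N\rfloor$, and padding with zeros. This multiplies the non-zero eigenvalues by $\lfloor n/N\rfloor\ge n/(2N)$. By Lemma~\ref{lem:spectrum}, the following holds with probability $1-o(1)$: the matrix $A$ has bounded entries, it is psd if $\sigma=-1$, and if $\sigma=1$ then
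\[
\dist_p(A)\gtrsim\frac{r^{1/p}L^{-12}}{N}\gtrsim d^{-1/p'}L^{-42}\gtrsim\gamma\log(1/\gamma).
\]
For small $\gamma$, this implies $\dist_p(A)\ge\gamma$. A query to $A$ is answered by at most one query to $Y_\sigma$. So a $(p,\gamma)$-tester making at most $d^2$ queries would distinguish $Y_1$ from $Y_{-1}$ with advantage $1/3-o(1)$.

Now change the signs of the $r$ strands one at a time. An algorithm distinguishing two consecutive hybrids yields an algorithm as in Lemma~\ref{lem:strand}, which draws the other $r-1$ strands itself and adds them to each answer. The total advantage is therefore at most $2r/d^2=o(1)$, a contradiction. Hence every tester makes more than $d^2\ge\gamma^{-2p'}/\polylog(1/\gamma)$ queries. \qed

\section{Local Reconstruction and Euclidean Distances}

\begin{proof}[Proof of Corollary~\ref{cor:lca}]
Let $s=\lceil800/\eps\rceil$. Draw $t$ uniformly from $\{s,s+2,\dots,3s-2\}$, draw $\bS\sim[n]^t$, and query $A_{\bS}$. If $\bS$ fails, output the principal submatrix on its distinct indices. Otherwise, provide the vectors of Lemma~\ref{lem:step}, each of which needs $t+1$ further queries. When we average that lemma over $t$, the differences $P_t-P_{t+2}$ telescope. This gives $\E[\ind\{\bS\text{ passes}\}\|A-B^{\bS}\|_F^2]\le8n^2/s\le\eps n^2/100$, and Markov's inequality completes the proof.
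\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edm}]
Following Schoenberg~\cite{S35}, let $A_{ab}=(D_{a1}+D_{b1}-D_{ab})/2\in[-1,1]$. Then $A_{aa}\ge0$ and $D_{ab}=A_{aa}+A_{bb}-2A_{ab}$. If the restriction of $D$ to $(1,S)$ is realized by points $u_a$, then $A_S$ is the Gram matrix of the vectors $u_a-u_1$, so $S$ passes.

Let $B$ be any dominated matrix, and raise its diagonal to that of $A$. The result $B'$ is the Gram matrix of some points $v_a$, and $D_{ab}-\|v_a-v_b\|_2^2=2(B'-A)_{ab}$. Hence $\|A-B\|_F^2\ge\|A-B'\|_F^2\ge\eps n^2/4$. Apply Theorem~\ref{thm:frob} with $\eps/4$.
\end{proof}

\appendix
\section{Tight Bound for Non-Adaptive One-Sided Testers}\label{app:one-sided}

We prove the second part of Theorem~\ref{thm:lb}. Consider a non-adaptive one-sided tester making at most $q$ queries. Its off-diagonal queries form a graph $G$ on $[n]$ which is independent of the input. The tester must accept whenever the queried entries agree with some psd matrix with unit diagonal. Below, $o(1)$ refers to $n\to\infty$.

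\paragraph{The Term $\gamma^{-2p'}$.} Let $\tau>0$ be a small absolute constant, let $r=\lfloor(\tau/(2\gamma))^{p'}\rfloor$, and suppose $q\le r^2/2$. Draw independent uniform $g_1,\dots,g_n\in\{-1,1\}^r$. Let $M_{ab}=\langle g_a,g_b\rangle/r$ and $A=(1+\tau)I-\tau M$. By Fact~\ref{fact:sv}, with probability $1-o(1)$ the matrix $M$ has $r$ eigenvalues equal to $(1+o(1))n/r$. In that case $\dist_p(A)\ge\gamma$.

Let $\chi_a=-1$ if $a$ has degree greater than $r$ in $G$, and $\chi_a=1$ otherwise. At most $r$ vertices have $\chi_a=-1$. Let $G'$ consist of the edges $ab$ of $G$ with $\chi_a=\chi_b$. It has maximum degree at most $r$, and at most $r^2$ non-isolated vertices. Let $M'$ agree with $M$ on the edges of $G'$ and vanish elsewhere. Then
\[
A'=\tau\diag(\chi)\,M\diag(\chi)+(1-\tau)I-2\tau M'
\]
has unit diagonal and agrees with $A$ on $G$. It is psd provided that $\|M'\|_2\le(1-\tau)/(2\tau)$.

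We bound $\|M'\|_2$ by comparison with a complete graph, as in~\cite{BvH16}. Let $l=2\lceil\log_2r\rceil$, which is at most $r$. The quantity $\E\tr\big((M')^l\big)$ is a sum over closed walks in $G'$. The term of a walk is non-negative, and depends only on its \emph{shape}, that is, on which of its vertices coincide. A shape with $v\le l$ distinct vertices occurs at most $r^2\cdot r^{v-1}$ times in $G'$, and at least $r^v$ times in the complete graph on $2r$ vertices. So, if $M_0$ is a $2r\times2r$ principal submatrix of $M$,
\[
\E\|M'\|_2^l\le r\cdot\E\tr\big((M_0-I)^l\big)\le2r^2\,\E\|M_0-I\|_2^l\le C^l
\]
for an absolute constant $C$. The last step integrates the tail bound of Fact~\ref{fact:sv} and uses $r^2\le2^l$. By Markov's inequality, $\|M'\|_2\le2C$ with probability at least $0.99$. For $\tau\le1/(4C+1)$, the tester then accepts, a contradiction. Hence $q=\Omega(\gamma^{-2p'})$.

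\paragraph{The Term $\gamma^{-2}\log(1/\gamma)$.} We may assume $q\le\gamma^{-5/2}$. Fix an integer $1\le s\le\gamma^{-1/2}$, and let $V\subseteq[n]$ contain each index independently with probability $\alpha=4\gamma^2s$. Let $A$ have unit diagonal, entry $s^{-1/2}$ between $V$ and its complement, and zeros elsewhere. Its least eigenvalue is $1-\sqrt{|V|(n-|V|)/s}$, so $\dist_p(A)\ge\gamma$ with probability $1-o(1)$.

Suppose that no edge of $G$ lies inside $V$, and that every vertex of $V$ has degree at most $s$. Then the queried entries agree with the Gram matrix of the unit vectors
\[
v_b=e_b\quad(b\notin V),\qquad v_a=\frac{1}{\sqrt s}\sum_{b:\,ab\in G}e_b+\sqrt{1-\frac{\deg_G(a)}{s}}\;e_a\quad(a\in V),
\]
and the tester accepts. Let $N_s$ be the expected number of vertices of degree greater than $s$ in $G$. A union bound gives $\alpha N_s+\alpha^2q\ge2/3-o(1)$. Since $\alpha^2q\le16\sqrt\gamma$, it follows that $N_s\ge1/(8\gamma^2s)$. Summing over $s$ gives $2q\ge\sum_sN_s=\Omega(\gamma^{-2}\log(1/\gamma))$. \qed

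\begin{thebibliography}{BDDMR24}
\small
\bibitem[AM15]{AM15} A.~El Alaoui and M.~W. Mahoney. Fast randomized kernel ridge regression with statistical guarantees. In \emph{NIPS}, 2015.
\bibitem[BB19]{BB19} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 2019.
\bibitem[BCJ20]{BCJ20} A.~Bakshi, N.~Chepurko, and R.~Jayaram. Testing positive semi-definiteness via random submatrices. In \emph{FOCS}, 2020.
\bibitem[BCW20]{BCW20} A.~Bakshi, N.~Chepurko, and D.~P. Woodruff. Robust and sample optimal algorithms for PSD low rank approximation. In \emph{FOCS}, 2020.
\bibitem[BDDMR24]{BDDMR24} R.~Bhattacharjee, G.~Dexter, P.~Drineas, C.~Musco, and A.~Ray. Sublinear time eigenvalue approximation via random sampling. \emph{Algorithmica}, 2024.
\bibitem[BLWZ19]{BLWZ19} M.-F. Balcan, Y.~Li, D.~P. Woodruff, and H.~Zhang. Testing matrix rank, optimally. In \emph{SODA}, 2019.
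\bibitem[BMR26]{BMR26} R.~Bhattacharjee, C.~Musco, and D.~Rutkowski. Sublinear time eigenvector approximation via column sampling. arXiv:2608.00840, 2026.
\bibitem[BvH16]{BvH16} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 2016.
\bibitem[CT73]{CT73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 1973.
\bibitem[DM05]{DM05} P.~Drineas and M.~W. Mahoney. On the Nystr\"om method for approximating a Gram matrix for improved kernel-based learning. \emph{JMLR}, 2005.
\bibitem[G17]{G17} O.~Goldreich. \emph{Introduction to Property Testing}. Cambridge University Press, 2017.
\bibitem[GW01]{GW01} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 2001.
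\bibitem[He26]{He26} S.~He. Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound. arXiv:2611.00682, 2026.
\bibitem[MW17]{MW17} C.~Musco and D.~P. Woodruff. Sublinear time low-rank approximation of positive semidefinite matrices. In \emph{FOCS}, 2017.
\bibitem[MW26]{MW26} N.~Menand and E.~Waingarten. Locally approximating the top eigenvector of bounded entry matrices. arXiv:2607.08556, 2026.
\bibitem[MWW26]{MWW26} N.~Menand, E.~Waingarten, and D.~P. Woodruff. Dimension-free $\ell_2^2$-sampling algorithms for eigenvalue estimation. arXiv:2612.02178, 2026.
\bibitem[NSW22]{NSW22} D.~Needell, W.~Swartworth, and D.~P. Woodruff. Testing positive semidefiniteness using linear measurements. In \emph{FOCS}, 2022.
\bibitem[PR03]{PR03} M.~Parnas and D.~Ron. Testing metric properties. \emph{Information and Computation}, 2003.
\bibitem[S35]{S35} I.~J. Schoenberg. Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es vectoriellement applicable sur l'espace de Hilbert''. \emph{Ann. of Math.}, 1935.
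\bibitem[SW25]{SW25} W.~Swartworth and D.~P. Woodruff. Tight sampling bounds for eigenvalue approximation. In \emph{SODA}, 2025.
\bibitem[T11]{T11} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 2011.
\bibitem[V18]{V18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[WS01]{WS01} C.~K.~I. Williams and M.~Seeger. Using the Nystr\"om method to speed up kernel machines. In \emph{Advances in Neural Information Processing Systems 13}, 2001.
\end{thebibliography}

\end{document}
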